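\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newcommand{\ID}{\mathbf{1}}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{{\cal G}}
\renewcommand{\qedsymbol}{$\bigtriangleup$}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rmk}[df]{Remark}
\newtheorem{ex}[df]{Example}
\theoremstyle{plain}
\newtheorem{lm}[df]{Lemma}
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}

\begin{document}
\title{\bf Reduction of the Garnier systems\\ by linear algebra.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mazzocco's reduction theorem: a solution of
the Garnier system $\G_n$ with $l$ monodromy matrices equal to $\pm\ID$
lies in an $l$-parameter family that depends classically on a solution
of $\G_{n-l}$. One square system of linear equations, used once in each
direction, removes the $l$ poles and puts them back. For an abelian
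monodromy group the whole family is classical. In that case we show
that the reduced Fuchsian system may have no Garnier coordinates, and
we determine exactly when this is unavoidable.
\end{abstract}

\section{Introduction.}

Let $u_1,\dots,u_N$, where $N=n+2$, be distinct points of $\C$, with
$u_{n+1}=0$ and $u_{n+2}=1$. The {\it Garnier system}\/ $\G_n$
\cite{Gar,Ok} consists of the equations
$$
\frac{\partial\nu_j}{\partial u_i}=\frac{\partial K_i}{\partial\rho_j},
\qquad
\frac{\partial\rho_j}{\partial u_i}=-\frac{\partial K_i}{\partial\nu_j},
\qquad i,j=1,\dots,n,
$$
$$
K_i=-\frac{\Lambda(u_i)}{T'(u_i)}\sum_{k=1}^n
\frac{T(\nu_k)}{(\nu_k-u_i)\Lambda'(\nu_k)}
\Big\{\rho_k^2-\sum_{j=1}^{N}\frac{\theta_j-\delta_{ij}}{\nu_k-u_j}\rho_k
+\frac{\kappa}{\nu_k(\nu_k-1)}\Big\}.
$$
Here $\Lambda(\lambda)=\prod(\lambda-\nu_k)$,
$T(\lambda)=\prod(\lambda-u_j)$, the $\theta$'s are constants, and
$4\kappa=(\theta_1+\dots+\theta_N-1)^2-(\theta_\infty-1)^2$. The system
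$\G_1$ is the sixth Painlev\'e equation, and $\G_0$ has no unknowns.

\begin{df}
A function of $u$ is {\it classical over}\/ some given functions if it
can be obtained from them, the $u_j$ and the constants in finitely many
steps. Each step is an arithmetic operation, the solution of an
algebraic equation, or the solution of a linear system
$\partial Y/\partial u_i=B_iY$, with coefficients already obtained. If
no functions are given, we call it {\it classical.}
\end{df}

On each coordinate line these steps are among Umemura's admissible
operations \cite{Um}. A classical function is therefore classical in
each variable, which is the notion used in \cite{M}.

A solution of $\G_n$ describes an isomonodromic deformation of a
Fuchsian system
\begin{equation}
\frac{\partial\Phi}{\partial\lambda}=A\Phi,\qquad
A=\sum_{j=1}^N\frac{A_j(u)}{\lambda-u_j},\qquad
{\rm eigen}(A_j)=\pm\frac{\theta_j}{2},
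\label{fuchs}
\end{equation}
with $2\times2$ residue matrices $A_j$ (see Section 2.2). The monodromy
matrices satisfy $M_\infty M_N\cdots M_1=\ID$ and generate a group
$\Gamma\subset SL_2(\C)$. Following Mazzocco, we call $\Gamma$
{\it $l$-smaller}\/ if the set
$$
S=\{k\le N:\ M_k=\pm\ID\}
$$
has $l$ elements. We prove the main theorem of \cite{M} in the following
form.

\begin{thm}\label{main}
Let $(\nu,\rho)$ be a solution of $\G_n$ whose monodromy group $\Gamma$
is $l$-smaller, $1\le l\le n$.
\begin{description}
\item[a)] It is the member $t=0$ of a holomorphic family
$(\nu^t,\rho^t)$, $t\in(\C^l,0)$, of solutions with the same parameters
$\theta$ and the same monodromy matrices. If $\Gamma$ is not abelian,
these solutions are pairwise distinct.
\item[b)] If $\Gamma$ is not abelian, or if $M_\infty=\pm\ID$, there is
a solution $(\hat\nu,\hat\rho)$ of $\G_{n-l}$ whose Fuchsian system has
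the finite poles $u_j$, $j\notin S$, with monodromy matrices $M_j$.
Every $(\nu^t,\rho^t)$ is classical over $(\hat\nu,\hat\rho)$.
\item[c)] If $\Gamma$ is abelian, the same poles and monodromy matrices
are realized by a constant solution of the Schlesinger equations, and
every $(\nu^t,\rho^t)$ is classical.
\end{description}
In particular, for $l=n$ the family consists of classical functions.
\end{thm}

\begin{rmk}
In \cite{M} parts b) and c) are a single assertion, because any reduced
solution of the Schlesinger equations is counted there as a solution of
$\G_{n-l}$. If one asks for actual functions $\hat\nu,\hat\rho$ and
$l<n$, the hypothesis of b) is necessary. The last sentence of a) can
also fail for abelian $\Gamma$. Both facts are proved in Section 3.3.
\end{rmk}

The proof in \cite{M} treats one pole at a time. It normalizes
$\theta_k$ by an explicit gauge transformation, exchanges $u_k$ with
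$\infty$, removes the residue by a second gauge transformation and
restores it by a third. Triangular residues need other formulae, and
$M_k=-\ID$ needs the symmetries of $\G_n$. Dubrovin and Mazzocco
\cite{DM} extend the reduction to matrices of any size. They also work
pole by pole, with elementary gauge transformations and, when
$M_k\neq\ID$, birational canonical transformations. They mention
Schlesinger transformations as an alternative to the latter, which would
have to be justified in the resonant case.

Here no gauge transformation is computed, no pole is moved and there is
no induction. We prescribe the behaviour of the new fundamental matrix
at all singular points at once. This gives a square linear system,
whatever the signs and resonances (Lemma \ref{square}). If its
determinant vanishes identically, then so does a Wronskian (Lemma
\ref{wronski}). These two lemmata, which rest on Liouville's theorem,
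carry the whole argument.

The ingredients have precedents. Schlesinger transformations are
obtained from finite linear systems by Jimbo and Miwa \cite{JM}, and
from Hermite--Pad\'e approximation by Mano and Tsuda \cite{MT}. Lemma
\ref{wronski} is an elementary form of the generic triviality of the
bundle along an irreducible rank two deformation, due to Bolibruch
\cite{Bol} and generalized by Heu \cite{Heu}. Making one exponent large
is a familiar device in the Riemann--Hilbert problem \cite{AB}. Diarra
and Loray \cite{DL} describe an apparent singularity by a point and a
line, as we do, and observe that a diagonal connection without apparent
singularities gives no Garnier solution.

\section{Schlesinger equations and Garnier systems}

This section fixes the notation and collects some standard facts. We
quote two results without proof: Levelt's local normal form and the
passage from the Schlesinger equations to $\G_n$.

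We let all $N$ poles vary in a small polydisc $U\subset\C^N$, which we
freely replace by a smaller one, possibly with another centre. We write
$\partial_i=\partial/\partial u_i$ and
$\sigma={\rm diag}(\frac12,-\frac12)$.

\subsection{Local models of Fuchsian systems}

The {\it Schlesinger equations}\/
\begin{equation}
\partial_iA_j=\frac{[A_j,A_i]}{u_j-u_i}\quad(i\neq j),\qquad
\sum_{i=1}^N\partial_iA_j=0
\label{schl}
\end{equation}
are the integrability conditions of
\begin{equation}
d\Phi=\sum_{j=1}^NA_j\,d\log(\lambda-u_j)\;\Phi,
\label{pfaff}
\end{equation}
where $d$ acts on both $\lambda$ and $u$. They imply that
$A_\infty=-\sum A_j$ is constant. We take the $A_j$ traceless and
$\det\Phi=1$.

Put $z_j=\lambda-u_j$ and $z_\infty=1/\lambda$. Fix a standard system of
paths from a base point to the singular points. These paths define the
loops for the matrices $M_j$, and select near each singular point a
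branch of any multivalued function of $\lambda$.

\begin{df}
A {\it model}\/ is a multivalued holomorphic function $F(z)$ on a
punctured disc, with values in $SL_2(\C)$ and a chosen branch, such that
$zF'F^{-1}$ is holomorphic at $0$. The value of $zF'F^{-1}$ at $0$ is
its {\it residue.}

Let $F=(F_1,\dots,F_N,F_\infty)$ be models, independent of $u$. Let
$\Phi(\lambda,u)\in SL_2(\C)$ be holomorphic for $\lambda\neq u_j$ and
multivalued in $\lambda$. We say that $\Phi$ has {\it type}\/ $F$ if
$$
H_j=\Phi\,F_j(z_j)^{-1},\qquad j=1,\dots,N,\infty,
$$
is holomorphic in $(z_j,u)$ near $z_j=0$, and $H_\infty=\ID$ at
$z_\infty=0$.
\end{df}

A model solves a system with a simple pole, so it and its inverse have
moderate growth. For $j\neq\infty$, multiplying $F_j$ on the left by a
holomorphic $SL_2(\C)$-valued germ does not change the condition on
$\Phi$. By \cite{Lev}, every model is such a germ times
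$z^{\theta\sigma}z^RC$. Here $\pm\theta/2$ are the eigenvalues of the
residue, $R$ is nilpotent and commutes with $e^{2\pi i\theta\sigma}$,
and $C\in SL_2(\C)$. In particular, if the monodromy is $\pm\ID$, then
$R=0$ and $\theta$ is an integer, which we may take non-negative.

\begin{lm}\label{type}
A matrix $\Phi$ solves a system (\ref{pfaff}) if and only if it has some
type $F$. In that case $A_j$ is conjugate to the residue of $F_j$,
$A_\infty$ equals the residue of $F_\infty$, and the Taylor coefficients
of each $H_j$ in $z_j$ are classical over $A_1,\dots,A_N$.
\end{lm}

\begin{proof}
Write (\ref{pfaff}) in the coordinates $(z_j,u)$. The coefficient
$B_i(z_j,u)$ of $du_i$ is holomorphic at $z_j=0$, and vanishes there if
$j=\infty$. Let $F_j$ be the restriction of $\Phi$ to some $u=u^0$. For
fixed $z_j$ we then have
\begin{equation}
\partial_iH_j=B_iH_j,
\label{H}
\end{equation}
and $H_j=\ID$ at $u^0$. Solutions of linear equations depend
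holomorphically on parameters, so $\Phi$ has type $F$.

Conversely, let $\Phi$ have type $F$. Its monodromy matrices are those
of the models, so $d\Phi\,\Phi^{-1}$ is single-valued. Near $z_j=0$ this
form is $A_j\,dz_j/z_j$ plus a holomorphic form, where $A_j$ is the
residue of $F_j$ conjugated by $H_j(0,u)$. As $H_\infty(0,u)=\ID$, the
coefficients of $d\lambda$ and $du_i$ tend to zero for
$\lambda\to\infty$. Liouville's theorem gives (\ref{pfaff}).

Finally, (\ref{H}) holds for any type of $\Phi$. Modulo a power of
$z_j$, it is a linear system for the first Taylor coefficients of $H_j$,
with coefficients rational in $u$ and the entries of the $A_i$.
\end{proof}

\subsection{Garnier coordinates}

In this subsection $A_1,\dots,A_N$ solve (\ref{schl}), and
$A_\infty\neq0$ is lower triangular with diagonal part
$\theta_\infty\sigma$. Write
$$
A=\begin{pmatrix}a&b\\c&-a\end{pmatrix},\qquad
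A_j=\begin{pmatrix}a_j&b_j\\c_j&-a_j\end{pmatrix}.
$$
Since $\sum b_j=0$, the product $Tb$ is a polynomial
$\beta\lambda^n+\cdots$. We say that $A$ {\it has Garnier coordinates}\/
if $\beta\neq0$ and the roots $\nu_1,\dots,\nu_n$ of this polynomial
differ from each other and from the poles. Then no $A_j$ is zero, and we
put
$$
\rho_i=a(\nu_i)+\sum_{j=1}^N\frac{\theta_j}{2(\nu_i-u_j)}.
$$
For $u_{n+1}=0$, $u_{n+2}=1$, the functions $(\nu,\rho)$ solve $\G_n$
(see \cite{Ok} or \cite[Ch.~3, \S6]{IKSY}). This is a rational identity
in the $\theta$'s, the poles and the matrix entries, so resonances do
not affect it. As in \cite{M}, it is what we mean by a solution of
$\G_n$ and its Fuchsian system.

The normalization of two poles is harmless. By (\ref{schl}),
$\sum_i\partial_iA_j=0$ and $\sum_iu_i\partial_iA_j=[A_j,A_\infty]$.
Hence an affine change of the poles conjugates the $A_j$ by a lower
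triangular matrix, moves the $\nu_i$ by the same affine map and rescales
the $\rho_i$. Any two poles may thus be placed at $0$ and $1$.

We need one identity. The $(1,2)$ entry of the integrability condition
of (\ref{pfaff}) in the variables $\lambda,u_i$ reads
\begin{equation}
(\lambda-u_i)\,\partial_ib+2a_ib=b_i\Big(2a+\frac1{\lambda-u_i}\Big).
\label{zc}
\end{equation}
Its leading term at $\lambda=\infty$ is (compare \cite[Lemma 1]{Gon})
\begin{equation}
\partial_i\beta=(1-\theta_\infty)\,b_i.
\label{beta}
\end{equation}

\begin{lm}\label{coord}
If $b\not\equiv0$, $\theta_\infty\neq1$ and no $A_j$ vanishes
identically, then $A$ has Garnier coordinates for generic $u$.
\end{lm}

\begin{proof}
Since $\sum b_j=0$, there are at least two indices $i$ with
$b_i\not\equiv0$. For such an $i$, (\ref{beta}) shows that
$\beta\not\equiv0$. If $b_j\equiv0$, the $(1,2)$ entry of (\ref{schl})
gives $a_j\equiv0$, and the $(1,1)$ entry then gives $c_j\equiv0$, which
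is excluded. So generically no root is a pole. If $\nu(u)$ were a
multiple root for all $u$ in an open set, the left side of (\ref{zc})
would vanish at $\nu$. Then $2a(\nu)=1/(u_i-\nu)$ for two different
indices $i$, which is impossible.
\end{proof}

\begin{lm}\label{recover}
For given $\theta$ and $u$, the Garnier coordinates determine $A$ up to
conjugation. If $A_\infty=\theta_\infty\sigma$, the $A_j$ are classical
over $(\nu,\rho)$.
\end{lm}

\begin{proof}
We have $b=\beta\Lambda/T$. The values $a(\nu_i)$ and
$\sum a_j=-\theta_\infty/2$ are known, so interpolation gives
$a_j=a_j^0+sb_j$, with $a^0_j$ rational in $(\nu,\rho,u)$ and one
unknown $s$. Also $c_j=(\theta_j^2/4-a_j^2)/b_j$. Conjugation by lower
triangular matrices gives $\beta\neq0$ and $s$ arbitrary values, which
proves the first claim.

Since $b_i=\beta\Lambda(u_i)/T'(u_i)$, (\ref{beta}) is a linear system
for $\beta$. If $A_\infty$ is diagonal, then $\theta_\infty\neq0$, and
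$s$ is found from
$0=\sum c_j=\theta_\infty s+\sum\big(\theta_j^2/4-(a_j^0)^2\big)/b_j$.
\end{proof}

\section{Reductions and classical solutions}

\subsection{Changing the local models}

Let $\Phi$ have type $F$, residue matrices $A_j$ and monodromy matrices
$M_j$. Let $\tilde F_j$, $j=1,\dots,N,\infty$, be any models with
monodromy matrices
$$
\tilde M_j=\varepsilon_jM_j,\qquad\varepsilon_j=\pm1,\qquad
\varepsilon_1\cdots\varepsilon_N\,\varepsilon_\infty=1.
$$
We look for a matrix of type $\tilde F$ one row at a time. For fixed
$u$, let $V_u$ be the space of multivalued holomorphic rows
$f(\lambda)$ on $\C\setminus\{u_1,\dots,u_N\}$ such that
$f\tilde F_j^{-1}$ is holomorphic at $z_j=0$ for $j=1,\dots,N,\infty$.
Let $e(f)\in\C^2$ be the value of $f\tilde F_\infty^{-1}$ at infinity.
The models have determinant $1$, so the determinant of two such rows is
holomorphic on the whole sphere. Thus
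\begin{equation}
\det(f,g)=\det\big(e(f),e(g)\big),\qquad f,g\in V_u.
\label{det}
\end{equation}

\begin{lm}\label{square}
Finding $f\in V_u$ with given $e(f)$ amounts to solving a square linear
system with coefficients holomorphic in $u$. A matrix of type $\tilde F$
exists precisely where the determinant $\Delta(u)$ of this system is not
zero. It is unique, and its residue matrices are classical over
$A_1,\dots,A_N$.
\end{lm}

\begin{proof}
By moderate growth there are $r_j\in\frac12\mathbb Z_{\ge0}$, with
$(-1)^{2r_j}=\varepsilon_j$, such that
$Q_j=z^{r_j}\tilde F_jF_j^{-1}$ is holomorphic at $0$. The sum
$r=r_1+\dots+r_N+r_\infty$ is an integer. Define a row $p$ by
$$
f=\chi^{-1}p\,\Phi,\qquad\chi=\prod_{j=1}^N(\lambda-u_j)^{r_j}.
$$
Up to an invertible holomorphic scalar factor, equal to $\pm1$ at
$z_\infty=0$ when $j=\infty$, the row $f\tilde F_j^{-1}$ is
\begin{equation}
p\,H_jQ_j^{-1}\quad(j\neq\infty),\qquad
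\lambda^{-r}p\,H_\infty Q_\infty^{-1}\quad(j=\infty).
\label{cond}
\end{equation}
If these rows are holomorphic, then $p$ is single-valued, entire and
$O(\lambda^r)$. So $p$ is a row of polynomials of degree at most $r$,
and we have $2r+2$ unknown coefficients.

Let ${\cal O}$ be the ring of holomorphic germs at $z=0$. Since
$\det Q_j=z^{2r_j}$, the submodule ${\cal O}^2Q_j$ of ${\cal O}^2$ has
codimension $2r_j$ and contains $z^{2r_j}{\cal O}^2$. Hence the $j$-th
row in (\ref{cond}) is holomorphic if and only if $2r_j$ linear
equations hold. Prescribing $e(f)$ adds two more, for a total of
$2r+2$. The $Q_j$ do not depend on $u$, so the coefficients of these
equations are polynomials in $u$ and in Taylor coefficients of the
$H_j$. By Lemma \ref{type} they are classical over the $A_j$.

Where $\Delta\neq0$, solve for $e(f)=(1,0)$ and $e(f)=(0,1)$. The two
rows form a matrix $\tilde\Phi=\chi^{-1}P\Phi$, which has determinant
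$1$ by (\ref{det}) and so has type $\tilde F$. Its residue matrices are
those of $P'P^{-1}+PAP^{-1}-(\chi'/\chi)\ID$, and are classical over the
$A_j$ by Cramer's rule.

Conversely, suppose that a matrix of type $\tilde F$ exists. If
$f\in V_u$ and $e(f)=0$, then by (\ref{det}) $f$ is proportional to both
of its rows. So $f=0$, and $\Delta(u)\neq0$.
\end{proof}

\begin{lm}\label{wronski}
Suppose that no $V_u$ contains a non-zero row $\varphi(\lambda)v$, with
$\varphi$ scalar and $v$ independent of $\lambda$. Then, on a smaller
polydisc, there is a matrix of type $\tilde F$, and the entry $\tilde b$
of its Fuchsian system is not identically zero.
\end{lm}

\begin{proof}
The hypothesis says that every non-zero $f\in V_u$ has a non-zero
Wronskian $\det(f,f')$, where $f'=\partial f/\partial\lambda$.

Suppose $\Delta\equiv0$. Solving the homogeneous system over the
meromorphic functions of $u$ and clearing denominators, we get
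$f(\lambda,u)\not\equiv0$, holomorphic in $u$, with $f\in V_u$ and
$e(f)=0$. We claim that the rows
$$
(\lambda-u_i)\,\partial_if\quad(i=1,\dots,N),\qquad
f'+\sum_{i=1}^N\partial_if
$$
also lie in $V_u$. Write $f=h_j\tilde F_j(z_j)$ with $h_j$ holomorphic.
Each of these vector fields maps $z_j$ to a holomorphic multiple of
$z_j$, and hence maps $\tilde F_j(z_j)$ to a holomorphic matrix times
$\tilde F_j(z_j)$. Each also maps $h_j$ to a holomorphic row; at
infinity this uses $h_\infty=O(1/\lambda)$. This proves the claim.

Since $e(f)=0$, (\ref{det}) now gives $\det(f,\partial_if)=0$ for all
$i$, and then $\det(f,f')=0$. This contradiction shows that
$\Delta\not\equiv0$, so $\tilde\Phi$ exists. Finally, $\tilde b$ is the
Wronskian of the first row of $\tilde\Phi$.
\end{proof}

\subsection{Smaller monodromy groups}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi$ correspond to $(\nu,\rho)$, and let $F$ be a type of $\Phi$.
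For $k\in S$ we may take
$$
F_k=z^{m_k\sigma}C_k,\qquad m_k=|\theta_k|\in\mathbb Z,
$$
and $m_k>0$ because $A_k\neq0$.

\medskip\noindent{\it Removing the poles in case b).}\/
Put $\hat F_k=\ID$ for $k\in S$, and $\hat F_j=F_j$ at the other finite
poles. Define the sign $\varepsilon$ by
$\prod_{k\in S}M_k=\varepsilon\ID$. For $\hat F_\infty$ take a model
with monodromy $\varepsilon M_\infty$ and residue $\theta\sigma$, where
$\theta\neq0,1$. By the Jordan normal form there is one of the shape
$$
z^{\theta\sigma}C\qquad\hbox{or}\qquad
z^{\theta\sigma}\begin{pmatrix}1&\log z\\0&1\end{pmatrix}C,
$$
with $\theta\in\{2,3\}$ in the second case.

We check the hypothesis of Lemma \ref{wronski} for $\hat F$. If
$0\neq\varphi v\in V_u$, then $v$ is a left eigenvector of every $M_j$,
so the line $\ker v$ is $\Gamma$-invariant. For irreducible $\Gamma$
this is impossible.

For reducible $\Gamma$ we first adjust one model. There is an index
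$j\notin S$, possibly $\infty$, such that $M_j$ is diagonalizable and
has an eigenvector $w$ that is not a common eigenvector of $\Gamma$.
Indeed, if $M_\infty=\pm\ID$ we take $j=\infty$, noting that $\Gamma$ is
not scalar since $l\le n$. If $\Gamma$ is triangular and not abelian,
some generator has distinct eigenvalues, and its two eigenvectors cannot
both be common ones.

Replace $\hat F_j$ by a model $z^{\theta\sigma}C$ with the same
monodromy, where $w$ is the first column of $C^{-1}$. As $\theta$ is
only fixed modulo $2$, we can take ${\rm Re}\,\theta$ as large as we
like. Let $0\neq\varphi v\in V_u$. Then $vw\neq0$, so
$z_j^{-\theta/2}\varphi$ is holomorphic at $z_j=0$. The function
$\varphi$ has moderate growth and is multiplied by constants along
loops, so $d\varphi/\varphi$ is a rational form with simple poles. Its
residue at $z_j=0$ has real part at least ${\rm Re}\,\theta/2$. At the
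other singular points the real parts of the residues have lower bounds
depending only on the models there. All remaining residues are positive
integers. For large ${\rm Re}\,\theta$ this contradicts the residue
theorem.

In either case Lemma \ref{wronski} gives a matrix $\hat\Phi$ of type
$\hat F$ with $\hat b\not\equiv0$. By Lemma \ref{type}, $\hat A_k=0$ for
$k\in S$. So by (\ref{pfaff}) $\hat\Phi$ has no singularity at these
$u_k$ and does not depend on them. At the other $n-l+2$ finite poles its
monodromy matrices are $M_j\neq\pm\ID$, whence $\hat A_j\neq0$. Lemma
\ref{coord} yields a solution $(\hat\nu,\hat\rho)$ of $\G_{n-l}$, and by
Lemma \ref{recover} the $\hat A_j$ are classical over it.

\medskip\noindent{\it Removing the poles in case c).}\/
For finite $j\notin S$ write $M_j=\pm\exp(2\pi i\hat A_j)$, where
$\hat A_j$ is a traceless polynomial in $M_j$. The minus sign is needed
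only if $-M_j$ is unipotent. These constant matrices commute, so
$$
\hat\Phi=\prod_{j\notin S}(\lambda-u_j)^{\hat A_j}
$$
solves (\ref{pfaff}), and it has a type $\hat F$ with $\hat F_k=\ID$ for
$k\in S$. The constant solution in c) is obtained by adding
$\frac12\ID$ to $\hat A_j$ wherever the minus sign occurs. Below we keep
the traceless matrices.

\medskip\noindent{\it Restoring the poles.}\/
For $t=(t_k)_{k\in S}$ put
$$
F_k^t=z^{m_k\sigma}\begin{pmatrix}1&0\\t_k&1\end{pmatrix}C_k,\qquad
w_k(t)=C_k^{-1}\begin{pmatrix}1\\-t_k\end{pmatrix}\qquad(k\in S),
$$
and $F_j^t=F_j$ for all other $j$, including $\infty$. Because $M_k$ is
scalar, $F_k^t$ still has monodromy $M_k$. Apply Lemma \ref{square} to
pass from $\hat\Phi$ to the type $F^t$. The signs have product $1$,
since the monodromy matrices of both $\Phi$ and $\hat\Phi$ have product
$\ID$. With $r_k=m_k/2$, the only equations that involve $t$ are
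$$
p(\lambda)\,\hat\Phi(\lambda)\,w_k(t)=O\big((\lambda-u_k)^{m_k}\big),
\qquad k\in S.
$$
So the system is polynomial in $t$. Its determinant is not zero at
$t=0$, because $\Phi$ has type $F^0$. For small $t$ we therefore get
matrices $\Phi^t$ of type $F^t$, holomorphic in $t$, with
$\Phi^0=\Phi$. By uniqueness they do not depend on the choice of
$\hat\Phi$.

By Lemma \ref{type}, their residue matrices $A_j^t$ solve (\ref{schl}),
with the same $\theta_j$, $A_\infty$ and $M_j$ as for $t=0$. Having
Garnier coordinates is an open condition, so they define solutions
$(\nu^t,\rho^t)$ of $\G_n$. These are algebraic functions of $u$ and the
$A^t_j$, which by Lemma \ref{square} are classical over the $\hat A_j$.
This proves b), c) and the first sentence of a). For $l=n$ there are no
functions $\hat\nu,\hat\rho$, so the family is classical in both cases.

\medskip\noindent{\it Counting the parameters.}\/
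Suppose that $t$ and $t'$ give the same solution, and fix $u$. By Lemma
\ref{recover}, $\Phi^{t'}=g\Phi^tX$ with $g,X\in SL_2(\C)$. Comparing
monodromy matrices shows that $X$ commutes with $\Gamma$. Now
$\Phi^tw\to0$ as $\lambda\to u_k$ exactly when $w\in\C w_k(t)$. Hence
\begin{equation}
Xw_k(t')\in\C\,w_k(t),\qquad k\in S.
\label{lines}
\end{equation}
The centralizer of a non-scalar $2\times2$ matrix is commutative. So if
$\Gamma$ is not abelian, then $X=\pm\ID$ and $t=t'$.
\end{proof}

\begin{rmk}
The construction of $\hat\Phi$, and the proof that the $A_j$ are
classical over the $\hat A_j$, use neither the Garnier coordinates of
$A$ nor $m_k>0$. They apply to any traceless solution of (\ref{schl})
with $l$-smaller monodromy, including the degenerate ones called
forbidden in \cite{M}.
\end{rmk}

\subsection{Abelian monodromy groups}

This subsection is not needed for the proof of Theorem \ref{main}. It
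shows that the two restrictions in its statement cannot be removed.

\begin{prop}\label{none}
Let $\Gamma$ be abelian and $M_\infty\neq\pm\ID$. Then no system
(\ref{fuchs}) with finite poles $u_j$ and monodromy matrices $M_j$,
$j\notin S$, has Garnier coordinates.
\end{prop}

\begin{proof}
Let $\hat\Phi$ be the fundamental matrix of such a system $\hat A$. The
matrix $Y=\hat\Phi M_\infty\hat\Phi^{-1}$ is single-valued. The
monodromy matrix at each singular point is not scalar and commutes with
$M_\infty$, so $M_\infty$ is a linear combination of it and $\ID$. Near
that point, $Y$ is the same combination of
$\hat\Phi(e^{2\pi i}z_j)\hat\Phi(z_j)^{-1}$ and $\ID$. This is bounded,
by integrating a system of size $O(1/|z_j|)$ along a circle of length
$2\pi|z_j|$. So $Y$ is constant, and $[\hat A,Y]=Y'=0$.

The traceless matrices commuting with the non-scalar matrix $Y$ form a
line. Hence every $\hat A_j$ is a multiple of $\hat A_\infty\neq0$. If
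$\hat A_\infty$ is lower triangular, then $\hat b\equiv0$.
\end{proof}

\begin{ex}
This situation occurs for every $n$. Let $\theta_2,\dots,\theta_N$ and
their sum be non-integers, and put $\theta_1=1$,
$\theta_\infty=1-\sum_{j\ge2}\theta_j$,
$$
\varphi=\prod_{j\ge2}(\lambda-u_j)^{\theta_j/2},\qquad
\Phi=\frac1{\sqrt{\lambda-u_1}}
\begin{pmatrix}\varphi&\varphi(u_1)^2/\varphi\\
0&(\lambda-u_1)/\varphi\end{pmatrix}.
$$
With suitable branches, $\Phi$ has the type given by
$F_1=z^\sigma\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$
and $F_j=z^{\theta_j\sigma}$ for $j=2,\dots,N,\infty$. Moreover
$$
b=-\frac{2\varphi(u_1)^2}{\lambda-u_1}\,\frac{\varphi'}{\varphi}
\not\equiv0.
$$
By Lemmata \ref{type} and \ref{coord} we obtain a solution of $\G_n$,
whose $\nu_i$ are the zeros of $\varphi'/\varphi$. Its monodromy group
is diagonal and $1$-smaller, and $M_\infty\neq\pm\ID$. For $n\ge2$,
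Proposition \ref{none} shows that no solution of $\G_{n-1}$ has the
monodromy matrices $M_2,\dots,M_N$.

The members of the family in a) are not all distinct here. Consider any
solution with these parameters and monodromy matrices, conjugated so
that $A_\infty$ is diagonal. By Levelt's form, its models at the
non-resonant points may be taken to be the $F_j$ above. By Lemma
\ref{square} it is then determined by the line of vectors $w$ with
$\Phi w\to0$ at $u_1$. Conjugating $\Phi$ by diagonal matrices preserves
$(\nu,\rho)$ and the $M_j$, and has three orbits on lines. So there are
at most three such solutions.
\end{ex}

\begin{rmk}
For abelian $\Gamma$ the matrices $X$ in (\ref{lines}) lie in a group of
dimension one, so at most one parameter is lost. If $M_\infty=\pm\ID$,
it is regained by varying $F_\infty$ in the same way as the $F_k$,
$k\in S$, since (\ref{lines}) then holds for $l+1$ lines. Thus there are
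$l$ effective parameters whenever b) applies.
\end{rmk}

\end{document}
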